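\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecap}{\operatorname{cap}}
\newcommand{\Capu}{\operatorname{Cap}_{\mathbf u}}
\newcommand{\dist}{\operatorname{dist}}
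\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title[Hardy-weights for periodic quasilinear equations]{Hardy-weights for periodic quasilinear equations: characterization by the band function and a criterion for criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $N\ge2$. We study the functional $\int_{\R^N}[|\nabla\phi|_A^p+V|\phi|^p]\dx$ with periodic measurable coefficients, at and below the bottom of its spectrum. We characterize all its Hardy-weights, with two-sided bounds for the best constant that are uniform up to the threshold. The coefficients enter the characterization only through the first Bloch band function. At the threshold the functional is critical if and only if
$$\int_0^1\Big(\frac{\cN(t)}{t}\Big)^{1/(N-1)}\frac{\mathrm dt}{t}=\infty,$$
where $\cN(t)$ is the measure of the set of quasimomenta whose energy is within $t$ of the threshold. The same integral governs weakly coupled bound states. In general the critical dimension is not $p$. For a large class of potentials it equals $2$, and at large scales the Hardy-weights are those of the linear Laplacian.

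\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35J92; Secondary 31C45, 35B09, 35B27, 35P30.
\end{abstract}
\maketitle

\section{Introduction}

Fix $N\ge2$ and $1<p<\infty$, and put $Y:=[0,1]^N$. The word \emph{periodic} always means $\Z^N$-periodic. Let $A$ be a periodic, measurable, symmetric, bounded and uniformly positive definite matrix, and write $|\xi|_A^2:=A(x)\xi\cdot\bar\xi$ for $\xi\in\mathbb C^N$. Let $V$ be a real periodic potential in the Morrey class $M^q_\loc(p;\R^N)$ of \cite{PP}. For instance, $V$ may belong to $L^q_\loc$ with $q>\max\{1,N/p\}$. We consider the functional
$$Q_{p,A,V}(\phi):=\int_{\R^N}\big[|\nabla\phi|_A^p+V|\phi|^p\big]\dx,\qquad \phi\in X:=W^{1,p}(\R^N)\cap C_c(\R^N).$$

For $k\in\R^N$, let $\mathcal W_k$ be the space of complex functions $\phi\in W^{1,p}_\loc(\R^N)$ with $\phi(x+z)=e^{ik\cdot z}\phi(x)$ for all $z\in\Z^N$. The \emph{first band function} is
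$$\Lambda(k):=\inf\Big\{\int_Y\big[|\nabla\phi|_A^p+V|\phi|^p\big]\dx\ \Big|\ \phi\in\mathcal W_k,\ \int_Y|\phi|^p\dx=1\Big\}.$$
The value $\Lambda_0:=\Lambda(0)$ is attained by a positive continuous periodic solution $\bu$ of
\begin{equation}\label{eq:u}
-\diver\big(|\nabla\bu|_A^{p-2}A\nabla\bu\big)+(V-\Lambda_0)\bu^{p-1}=0\qquad\text{in }\R^N.
\end{equation}
The functional $Q_\mu:=Q_{p,A,V-\Lambda_0+\mu}$ is nonnegative exactly when $\mu\ge0$. For such $\mu$ and for $g\in L^1_\loc(\R^N)$, let $\cB_g(\mu)\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:hardy}
\int_{\R^N}|g||\phi|^p\dx\le \cB_g(\mu)\,Q_\mu(\phi)\qquad\forall\phi\in X.
\end{equation}
One calls $g$ a \emph{Hardy-weight} of $Q_\mu$ if $\cB_g(\mu)<\infty$. The functional is \emph{critical} if it has no nonzero Hardy-weight, and \emph{subcritical} otherwise.

The aim of this paper is to decide when $Q_0$ is critical, and to describe all Hardy-weights of $Q_\mu$. For $p=2$ the answers are classical. Division by $\bu$ turns $Q_0$ into a uniformly elliptic Dirichlet integral, so $Q_0$ is critical if and only if $N\le2$, and it has the same Hardy-weights as the Laplacian. See \cite{Ag,MT,Pi} for the linear periodic theory. For constant $V$ and any $p$, criticality is equivalent to $N\le p$.

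Criticality theory for general $p$ and $V$ was developed in \cite{PP,PR,PT}. Das and Pinchover \cite{DP} extended a theorem of Maz'ya \cite{Ma} to every nonnegative functional of this form. In our setting their theorem says that $g$ is a Hardy-weight of $Q_0$ if and only if $\int_F|g|\bu^p\dx\le C\Capu(F)$ for all compact sets $F$, where
$$\Capu(F):=\inf\{Q_0(\phi)\mid\phi\in X,\ \phi\ge\bu\text{ on }F\}.$$
This leaves the task of evaluating the capacity, or even of deciding whether it vanishes. For $p\ne2$ the potential cannot be removed by dividing by $\bu$. The resulting energy contains the weight $|\nabla\bu|^{p-2}$ \cite{PTT}, and there is no a priori control of the set where $\nabla\bu$ is small. We are not aware of an earlier criterion for criticality with $p\neq2$ and a nonconstant periodic potential.

We show that the capacity is determined, up to constants, by the band function.

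\begin{definition}[Effective capacity]
Put $E(k):=\Lambda(k)-\Lambda_0$ for $|k|\le1$, and $E(k):=|k|^2$ for $|k|>1$. A \emph{cell} is a cube $z+Y$ with $z\in\Z^N$, and a \emph{cubical set} is a nonempty finite union of cells. For a cubical set $F$ and $\mu\geq0$, let
$$\ecap_\mu(F):=\inf\Big\{\int_{\R^N}\big[E(\nabla f)+\mu f^2\big]\dx\ \Big|\ f\in\mathrm{Lip}_c(\R^N),\ f\ge1\text{ on }F\Big\}.$$
\end{definition}

The extension of $E$ outside the unit ball and the exponent in $f^2$ are only normalizations. We write $\|g\|_\loc$ for the best constant in the inequality $\int|g||\phi|^p\dx\le C\|\phi\|^p_{W^{1,p}(\R^N)}$. It does not involve $A$ or $V$, and it is described by the classical $p$-capacity of sets of diameter at most one \cite{Ma}.

\begin{theorem}\label{thm:char}
For all $0\le\mu\le1$ and $g\in L^1_\loc(\R^N)$,
\begin{equation}\label{eq:char}
\cB_g(\mu)\asymp\|g\|_\loc+\sup\Big\{\frac{\int_F|g|\dx}{\ecap_\mu(F)}\ \Big|\ F\text{ cubical}\Big\},
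\end{equation}
where $0/0:=0$ and $a/0:=\infty$ for $a>0$. Moreover, $\Capu(F)\asymp\ecap_0(F)$ for all cubical sets $F$. The constants depend only on $N,p,A,V$.
\end{theorem}

To state the criterion for criticality, put
$$\cN(t):=\big|\{k\mid E(k)\le t\}\big|\quad(0<t\le1),\qquad 
I(\mu):=1+\int_\mu^1\Big(\frac{\cN(t)}t\Big)^{1/(N-1)}\frac{\mathrm dt}t .$$
For $p=2$ and small $t$, the function $\cN$ is a multiple of the integrated density of states.

\begin{theorem}\label{thm:crit}
The functional $Q_0$ is critical if and only if $I(0)=\infty$. More precisely, if $g$ has compact support and $0<\|g\|_\loc<\infty$, then
$$\cB_g(\mu)\asymp I(\mu)^{N-1}\qquad(0\le\mu\le1),$$
with constants that depend also on $g$.
\end{theorem}

For $N=2$ the condition reads $\int_{|k|<1}\mathrm dk/E(k)=\infty$, as in the Chung--Fuchs test for random walks \cite{CF}. For constant coefficients, an equivalent integral occurs in Cianchi's anisotropic Sobolev inequality \cite{Ci}.

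The ground state energy of $Q_0(\phi)-\alpha\int|g||\phi|^p\dx$ lies below $-\mu$ exactly when $\alpha\cB_g(\mu)>1$. Theorem~\ref{thm:crit} is therefore also a weak coupling law. Such laws, with sharp constants, were obtained in \cite{EFK,Si} for $V=0$; potentials decaying at infinity are treated in \cite{DKP}.

The next theorem shows that a periodic potential can make the large-scale theory linear.

\begin{theorem}\label{thm:lin}
Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $|\nabla\bu|^{-|p-2|}\in L^1(Y)$.
\item[(b)] $p>3/2$, $A$ is the identity, $V\in L^\infty\cap BV_\loc$, and $\operatorname{ess\,inf}|V-\Lambda_0|>0$. The last inequality is automatic if $V$ takes exactly two values.
\end{enumerate}
Then $E(k)\asymp|k|^2$, and $Q_0$ is critical if and only if $N=2$. Let $\tilde g$ be equal on each cell to the mean of $|g|$ over that cell. Then, for $0\le\mu\le1$,
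\begin{equation}\label{eq:lin}
\cB_g(\mu)\asymp\|g\|_\loc+\sup_{0\ne f\in C_c^\infty(\R^N)}\frac{\int\tilde gf^2\dx}{\int[|\nabla f|^2+\mu f^2]\dx}\,.
\end{equation}
\end{theorem}

In this regime, for $N\ge3$, the function $(1+|x|)^{-\beta}$ is a Hardy-weight of $Q_0$ if and only if $\beta\ge2$, whatever the value of $p$. For $N=2$, the binding energy $\mu$ at small coupling $\alpha$ satisfies $\log(1/\mu)\asymp1/\alpha$.

Other types of behaviour also occur, even for analytic potentials.

\begin{theorem}\label{thm:ex}
Let $A$ be the identity.
\begin{enumerate}
\item[(i)] Let $V(x)=a\cos2\pi x_1$ with $a\ne0$. Then $Q_0$ is critical if and only if $N=2$ and $p\ge3/2$.
\item[(ii)] Let $2<s<p$. There is a continuous periodic $V$ such that $E(k)\asymp|k|^s$ for $|k|\le1$. For this potential $Q_0$ is critical if and only if $N\le s$.
\end{enumerate}
\end{theorem}

Thus an arbitrarily small periodic potential destroys the criticality of the $p$-Laplacian when $3\le N\le p$, and creates criticality when $N=2$ and $3/2\le p<2$.

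Let us describe the proof of Theorem~\ref{thm:char}. The simplified energy of \cite{PR,PTT} and Maz'ya's truncation, used as in \cite{DP}, reduce the problem to a convex periodic energy. This energy has unbounded contrast at small gradients. Its homogenized integrand turns out to be comparable to $E$, and may grow at different rates in different directions. A qualitative homogenization theorem would not suffice, since we need bounds that are uniform over all sets and detect logarithms. High contrast is also known to produce nonlocal effects \cite{BB}.

The main step is Proposition~\ref{prop:dist}, which bounds mean distances in a periodic conformal metric by its energy. It is an averaged relative of Burago's theorem that a periodic metric is at bounded distance from a norm \cite{Bu}. From it we derive a geometric formula for both capacities (Section~\ref{sec:cap}). We do not address sharp constants or their attainment.

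\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $N,p,A,V$, unless a subscript indicates otherwise.
\item $\one_S$ is the indicator of $S$, $|S|$ is its Lebesgue measure, and $f^+:=\max\{f,0\}$.
\item $p_-:=\min\{2,p\}$, $p_+:=\max\{2,p\}$, and $\eps:=(p+p_--p_+)/(2pp_+)$. Note that $0<\eps\le1/(2p_+)$.
\item Curves are Lipschitz, and $\int_\gamma$ denotes integration with respect to arc length.
\end{itemize}

We use two facts about the Morrey class, both stated in \cite[Section~2]{PP}. First, nonzero nonnegative solutions of \eqref{eq:u} are positive and continuous. Second, the Morrey--Adams inequality holds: for every $\delta>0$,
\begin{equation}\label{eq:MA}
\int_Y|V||\psi|^p\dx\le\delta\int_Y|\nabla\psi|^p\dx+C_\delta\int_Y|\psi|^p\dx\qquad\forall\psi\in W^{1,p}(Y).
\end{equation}
Together with the direct method, these facts give the function $\bu$. In particular, $\bu\asymp1$.

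\subsection{The simplified energy}
Put
$$b:=|\nabla\bu|,\qquad\Phi(x,t):=t^2(b(x)+t)^{p-2},\qquad [f]:=\int_Y\Phi(x,|f|)\dx,$$
with $\Phi(x,0):=0$. The function $\Phi(x,\cdot)$ is a shifted power, in the terminology of \cite{DE}. It is convex, since $\partial_t^2\Phi=(b+t)^{p-4}\big(2b^2+4(p-1)bt+p(p-1)t^2\big)$. Also,
\begin{equation}\label{eq:scal}
s^{p_-}\Phi(x,t)\le\Phi(x,st)\le s^{p_+}\Phi(x,t)\qquad(s\ge1).
\end{equation}
Since $\Phi\lesssim t^p+b^p$, the functional $[\,\cdot\,]$ is continuous on $L^p(Y)$.

By \eqref{eq:scal}, the quotient $\Phi^{1/p_-}/t$ is nondecreasing. Hence $\Phi^{1/p_-}$ is comparable to the convex function $\int_0^t\Phi(x,s)^{1/p_-}\dd s/s$. The inequalities of Jensen and Minkowski then give, for every probability measure $\nu$,
\begin{equation}\label{eq:mink}
\Big[\int f_y\dd\nu(y)\Big]^{1/p_-}\lesssim\int[f_y]^{1/p_-}\dd\nu(y).
\end{equation}
If $p\ge2$, then $t^p\le\Phi(x,t)$. If $p<2$, then by distinguishing the cases $t\le\sigma b$ and $t>\sigma b$ we get
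\begin{equation}\label{eq:split}
t^p\le2\sigma^{p-2}\Phi(x,t)+\sigma^pb^p\qquad(0<\sigma\le1).
\end{equation}

The first assertion below is the simplified energy formula of \cite{PR,PTT}.

\begin{lemma}\label{lem:simp}
For $v\in X$,
$$Q_0(\bu v)\asymp\int_{\{v\ne0\}}|v|^p\,\Phi\Big(x,\frac{|\nabla v|}{|v|}\Big)\dx.$$
The same holds for bounded $v\in\mathcal W_k$, with the integrals on both sides restricted to $Y$.
\end{lemma}

\begin{proof}
Test \eqref{eq:u} with $\bu|v|^p$, which is compactly supported or periodic. With $\xi=v\nabla\bu$ and $\zeta=\bu\nabla v$, we find that $Q_0(\bu v)$ is the integral of
$$|\xi+\zeta|_A^p-|\xi|_A^p-p|\xi|_A^{p-2}\operatorname{Re}(A\xi\cdot\bar\zeta).$$
In any real inner product space this expression is comparable to $|\zeta|^2(|\xi|+|\zeta|)^{p-2}$, see \cite{PTT}. It remains to use $\bu\asymp1$ and the ellipticity of $A$.
\end{proof}

The proof applies to any positive periodic solution of \eqref{eq:u} with any constant in place of $\Lambda_0$. It shows that this constant must be $\Lambda_0$, and that the solution is a multiple of $\bu$.

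\subsection{Estimates in one cell}

\begin{lemma}\label{lem:cell}
Let $0<\lambda\le1$.
\begin{enumerate}
\item[(i)] $\int_Y(1+b)^p|\psi|^p\dx\lesssim\|\psi\|_{W^{1,p}(Y)}^p$ for all $\psi\in W^{1,p}(Y)$.
\item[(ii)] If $[f]\le\lambda$, then $\|f\|_{L^p(Y)}\lesssim\lambda^{1/p_+}$.
\item[(iii)] If $\kappa\geq0$ and $\kappa+\|\psi\|_{W^{1,p}(Y)}\le M\lambda^{1/p_+}$, then
$[\kappa\one_{\{|\psi|>t\}}]\le C_M\lambda\,(\lambda^\eps/t)^p$ for all $t>0$.
\item[(iv)] If $v\in W^{1,p}(Y)$ satisfies $0\le v\le1$ and vanishes on at least half of $Y$, then $\|v^{p_+/p}\|^p_{W^{1,p}(Y)}\lesssim[\nabla v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\psi\in C_c^\infty(\R^N)$, test \eqref{eq:u} with $|\psi|^p\bu^{1-p}$. Young's inequality and \eqref{eq:MA} give $\int b^p|\psi|^p\dx\lesssim\|\psi\|_{W^{1,p}(\R^N)}^p$. The claim follows by extension and approximation.

(ii) This is clear for $p\ge2$. For $p<2$, use \eqref{eq:split} with $\sigma=\sqrt\lambda$.

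(iii) By \eqref{eq:scal}, $\Phi(x,\kappa)\le C_M\lambda^{p_-/p_+}(1+b)^p$. Hence, by (i), the left-hand side is at most $C_M\lambda^{(p_-+p)/p_+}t^{-p}=C_M\lambda^{1+2p\eps}t^{-p}$.

(iv) Put $w=v^{p_+/p}$. By the Poincar\'e inequality, $\|w\|_{W^{1,p}(Y)}\lesssim\|\nabla w\|_{L^p(Y)}$, which settles the case $p\ge2$. For $p<2$, \eqref{eq:split} and \eqref{eq:scal} give
$$|\nabla w|^p\lesssim v^2(|\nabla v|/v)^p\lesssim\sigma^{p-2}\Phi(x,|\nabla v|)+\sigma^pb^pw^p.$$
For small $\sigma$, the integral of the last term is absorbed by means of (i).
\end{proof}

\section{The band function}

\subsection{A convex cell problem}
For $\xi\in\R^N$ define
$$\Psi(\xi):=\inf\big\{[\xi+\nabla\chi]\ \big|\ \chi\in W^{1,p}_\loc(\R^N)\text{ real and periodic}\big\}.$$
This is the usual cell formula of convex homogenization \cite{Mar}. The function $\Psi$ is even and convex, and it satisfies \eqref{eq:scal}. Lemma~\ref{lem:cell}(ii) and the choice $\chi=0$ give
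\begin{equation}\label{eq:Psi}
|\xi|^{p_+}\lesssim\Psi(\xi)\lesssim|\xi|^{p_-}\qquad(|\xi|\le1).
\end{equation}

\begin{proposition}\label{prop:band}
We have $E(k)\asymp\Psi(k)$ for $|k|\le1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:simp} with $v=e^{i(k\cdot x+\chi)}$ gives $E\lesssim\Psi$.

For the converse, note that bounded functions are dense in $\mathcal W_k$. So let $v\in\mathcal W_k$ be bounded, with $\|v\|_{L^p(Y)}=1$ and $\int_Y|v|^p\Phi(x,|\nabla v|/|v|)\dx\le\lambda$, where $\lambda>0$. We must show that $\Psi(k)\lesssim\lambda$, and we may assume that $\lambda$ is small. Put $\kappa=\lambda^{1/p_+}$.

We claim that $\|\nabla v\|_{L^p(Y)}\lesssim\kappa$. This is clear for $p\ge2$. For $p<2$, use \eqref{eq:split} with $\sigma=\sqrt\lambda$ and Lemma~\ref{lem:cell}(i). They give $\|\nabla v\|_p^p\lesssim\kappa^p(1+\|\nabla v\|_p^p)$, and the claim follows.

By the Poincar\'e inequality, the mean of $v$ over $Y$ has modulus close to $1$. After dividing by it, we have $\|v-1\|_{W^{1,p}(Y)}\lesssim\kappa$. Comparing the traces on opposite faces of $Y$, we get $|e^{ik_j}-1|\lesssim\kappa$ for each $j$, and so $|k|\lesssim\kappa$. Hence the periodic function $\psi=e^{-ik\cdot x}v$ satisfies $\|\psi-1\|_{W^{1,p}(Y)}\lesssim\kappa$.

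Fix a smooth real function $\Theta$ on $\mathbb C$, supported in $\{|\zeta-1|<3/4\}$, with $\Theta(\zeta)=\arg\zeta$ for $|\zeta-1|\le1/2$. Put $\chi=\Theta(\psi)$. Where $|\psi-1|\le1/2$, we have $k+\nabla\chi=\operatorname{Im}(\nabla v/v)$. Therefore
$$|k+\nabla\chi|\lesssim|\nabla v|\one_{\{1/4\le|v|\le2\}}+|k|\one_{\{|\psi-1|>1/2\}}.$$
Lemma~\ref{lem:cell}(iii) now gives $[k+\nabla\chi]\lesssim\lambda$.
\end{proof}

Since $p_-\le2\le p_+$, it follows that
\begin{equation}\label{eq:Escal}
s^{p_-}E(\xi)\lesssim E(s\xi)\lesssim s^{p_+}E(\xi)\qquad(s\ge1,\ \xi\in\R^N).
\end{equation}
We also note that $E$ is a Borel function. Indeed, the substitution $\phi=e^{ik\cdot x}\psi$ shows that $\Lambda$ is an infimum of continuous functions of $k$.

\subsection{The associated norms}
For $0<\lambda\le1$ put
$$\|y\|_\lambda:=\max\{\xi\cdot y\mid\Psi(\xi)\le\lambda\},\qquad K_\lambda:=\{y\in\R^N\mid\|y\|_\lambda<1\}.$$
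By \eqref{eq:scal} and \eqref{eq:Psi},
\begin{equation}\label{eq:norms}
\lambda^{1/p_-}|y|\lesssim\|y\|_\lambda\lesssim\lambda^{1/p_+}|y|,\qquad 2^{1/p_+}K_\lambda\subset K_{\lambda/2}\subset2K_\lambda .
\end{equation}
Choose $\xi_1,\dots,\xi_N\in\{\Psi\le\lambda\}$ with maximal determinant. By Cramer's rule, every point of $\{\Psi\le\lambda\}$ has coordinates in $[-1,1]$ with respect to this basis. Thus
\begin{equation}\label{eq:basis}
\max_i|\xi_i\cdot y|\le\|y\|_\lambda\le\sum_i|\xi_i\cdot y|.
\end{equation}
Both $|\{\Psi\le\lambda\}|$ and $1/|K_\lambda|$ are comparable to this determinant. By Proposition~\ref{prop:band} and \eqref{eq:scal},
\begin{equation}\label{eq:vol}
|K_\lambda|\asymp1/\cN(\lambda),\qquad\cN(\lambda/2)\asymp\cN(\lambda).
\end{equation}

\begin{lemma}[Corrected coordinates]\label{lem:coord}
Let $\eta>0$ and $0<\lambda\le1$. There are a smooth map $W:\R^N\to\R^N$ and a continuous periodic function $\omega\ge0$ such that, for all $x,y\in\R^N$,
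$$\|W(x)-x\|_\lambda\le\eta\lambda^\eps,\qquad\|DW(x)y\|_\lambda\le\omega(x)|y|,\qquad[\omega]\le C_\eta\lambda .$$
\end{lemma}

\begin{proof}
Choose smooth periodic functions $\chi_i$ of mean zero with $[\xi_i+\nabla\chi_i]\le2\lambda$. By Lemma~\ref{lem:cell}(ii), $|\xi_i|+\|\chi_i\|_{W^{1,p}(Y)}\lesssim\lambda^{1/p_+}$. Put $\tau=\eta\lambda^\eps/(2N)$. Take a smooth function $T$ with $T(s)=s$ for $|s|\le\tau$, $|T|\le2\tau$ and $0\le T'\le1$. Define $W$ and $\omega$ by
$$\xi_i\cdot W(x)=\xi_i\cdot x+T(\chi_i(x)),\qquad\omega=\sum_i|\xi_i+\nabla T(\chi_i)|.$$
The first two assertions follow from \eqref{eq:basis}. The third follows from Lemma~\ref{lem:cell}(iii), because
$|\xi_i+\nabla T(\chi_i)|\le|\xi_i+\nabla\chi_i|+|\xi_i|\one_{\{|\chi_i|>\tau\}}$.
\end{proof}

\section{Periodic metrics and an oscillation estimate}

\subsection{Mean distances}
For a continuous periodic function $\varrho\ge0$, let $d_\varrho(x,x')$ be the infimum of $\int_\gamma\varrho$ over all curves $\gamma$ from $x$ to $x'$.

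\begin{proposition}\label{prop:dist}
Let $0<\lambda\le1$ and $[\varrho]\le\lambda$. Then
$$\delta(y):=\int_Yd_\varrho(x,x+y)\dx\lesssim\|y\|_\lambda+\lambda^\eps\qquad\forall y\in\R^N.$$
\end{proposition}

\begin{proof}
Replacing $\varrho$ by its average with a small positive constant, we may assume that $\varrho>0$. Put $\bar\varrho=\int_Y\varrho\dx$. By periodicity, $\delta$ is even and subadditive, and straight segments give $\delta(y)\le\bar\varrho|y|$. Consider the periodic function
$$\theta(x):=\int_Yd_\varrho(x,x+s)\dd s.$$
Since $\delta(x'-x)=\int_Yd_\varrho(x+s,x'+s)\dd s$, the triangle inequality gives
\begin{equation}\label{eq:theta}
\delta(x'-x)\le\theta(x)+d_\varrho(x,x')+\theta(x'),\qquad|\theta(x)-\theta(x')|\le d_\varrho(x,x')+\bar\varrho|x-x'|.
\end{equation}
Thus $|\nabla\theta|\le\varrho+\bar\varrho$. Also $\int_Y\theta\dx=\int_Y\delta\dx\lesssim\bar\varrho$. By Lemma~\ref{lem:cell}(ii),
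\begin{equation}\label{eq:theta2}
\bar\varrho+\|\theta\|_{W^{1,p}(Y)}\lesssim\lambda^{1/p_+}.
\end{equation}

Let $t=L\lambda^\eps$, where the large constant $L$ will be fixed below. Then the closed periodic set $Z=\{\theta\le t\}$ is nonempty. Call a curve $\gamma$ \emph{good} if it lies in $\{\theta\le2t\}$ and $\int_\gamma\varrho\le t$. Subarcs of good curves are good. Let $\cA$ be the set of displacements $\gamma(1)-\gamma(0)$ of good curves. This set is bounded and symmetric, and by \eqref{eq:theta},
\begin{equation}\label{eq:deltaA}
\delta\le5t\quad\text{on }\cA .
\end{equation}

\smallskip
\noindent\textbf{Step 1:} \emph{The closed convex hull of $\cA$ contains $ctK_\lambda$.}
Fix $\xi$ with $\Psi(\xi)=\lambda$, and put $a=\sup_{y\in\cA}\xi\cdot y$. By the separation theorem, it is enough to show that $a\ge ct$. We may assume that $a\le t$.

Put $\varrho_1=\varrho+\bar\varrho\one_{Z^c}$. We cut an arbitrary curve $\gamma$ as follows. Follow $\gamma$ until it first meets $Z$. From that point, mark off an arc of $\varrho_1$-length $t$, or the rest of the curve if that is shorter. Then repeat the procedure from the end of this arc.

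There are at most $1+t^{-1}\int_\gamma\varrho_1$ marked arcs, and the unmarked part of $\gamma$ lies in $Z^c$. Each marked arc is good. Indeed, by \eqref{eq:theta}, the increase of $\theta$ since the last visit to $Z$ is at most the $\varrho_1$-length travelled since then. Consequently,
$$\xi\cdot(\gamma(1)-\gamma(0))\le a+\int_\gamma\sigma,\qquad\text{where }\ \sigma:=\frac at\varrho_1+|\xi|\one_{Z^c}.$$

Define
$$w(x):=\sup\Big\{\xi\cdot\gamma(1)-\int_\gamma\sigma\ \Big|\ \gamma(0)=x\Big\}.$$
The function $w(x)-\xi\cdot x$ is periodic and takes values in $[0,a]$. The increment of $w$ along any segment is at most the integral of $\sigma$ over it. So $w$ is Lipschitz and $|\nabla w|\le\sigma$ a.e. By \eqref{eq:theta2} and Lemma~\ref{lem:cell}(iii),
$$\lambda=\Psi(\xi)\le[\sigma]\le C\frac at[\varrho]+C\big[(\bar\varrho+|\xi|)\one_{\{\theta>t\}}\big]\le C_1\Big(\frac at+L^{-p}\Big)\lambda .$$
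Fix $L$ so large that $C_1L^{-p}\le1/2$. Then $a\ge ct$.

\smallskip
\noindent\textbf{Step 2:} \emph{$\delta\lesssim t$ on $ctK_\lambda$.}
We use a topological argument of the kind known for sums of continua, cf.\ \cite{BJJ}. Choose $y_1,\dots,y_N\in\cA$ whose determinant is at least half of the supremum of all such determinants. With respect to this basis, all points of $\cA$ have coordinates in $[-2,2]$. By Step~1, so do all points of $ctK_\lambda$.

Let $\gamma_i$ be a good curve with displacement $y_i$, and put
$$\Gamma_i(n+s)=ny_i+\gamma_i(s)-\gamma_i(0)\qquad(n\in\Z,\ 0\le s\le1).$$
The continuous map $(s_1,\dots,s_N)\mapsto\sum_i\Gamma_i(s_i)$ differs from a linear isomorphism by a bounded map. By Brouwer's theorem, it is onto $\R^N$. Hence each $y\in ctK_\lambda$ can be written as $\sum_in_iy_i+\sum_iy_i'$ with $n_i\in\Z$ and $y_i'\in\cA$. Comparing coordinates gives $|n_i|\le2N+2$. Now \eqref{eq:deltaA} yields $\delta(y)\lesssim t$.

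\smallskip
For general $y$, use $\delta(y)\le n\delta(y/n)$ with the least integer $n>\|y\|_\lambda/(ct)$.
\end{proof}

\subsection{Oscillation}
We treat the periodic energy and the effective energy together. Suppose that either
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{(P)}\quad v\in C_c^1(\R^N),&& e(x):=\int_{x+Y}\Phi(s,|\nabla v(s)|)\dd s,\qquad\text{or}\\
&\text{(E)}\quad v\in\mathrm{Lip}_c(\R^N),&& e(x):=\int_{x+Y}E(\nabla v(s))\dd s .
\end{aligned}
\end{equation}
In both cases $\int_{\R^N}e\dx$ is the total energy of $v$. If $B=x_0+tK_\lambda$, we write $LB=x_0+LtK_\lambda$.

\begin{lemma}\label{lem:osc}
For every $\eta\in(0,1)$ there are constants $L\geq 3$ and $H$ with the following property. Let $\lambda,\kappa\in(0,1]$, $t\ge\lambda^\eps$ and $B=x_0+tK_\lambda$. Suppose that the mean of $e^{1/p_-}$ over $LB$ is at most $(\kappa\lambda)^{1/p_-}$. Then
$$\big|\{(x,x')\in B\times B\mid|v(x)-v(x')|>H\kappa^{1/p_+}t\}\big|<\eta|B|^2 .$$
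\end{lemma}

\begin{proof}
By \eqref{eq:scal} and \eqref{eq:Escal}, we may replace $v$ by $c\kappa^{-1/p_+}v$ and assume that $\kappa=1$. Note that $\|y\|_\lambda\lesssim t$ for $y\in Y-Y$, by \eqref{eq:norms}. Let $M\geq1$ be a parameter, and put $L=M+C$ with a sufficiently large $C$.

We claim that for each $y\in2tK_\lambda$ there is a set $S_y$ such that
\begin{equation}\label{eq:claim}
|S_y\cap B|\lesssim|B|/M,\qquad\int_{B\setminus S_y}|v(x+y)-v(x)|\dx\lesssim L^NMt|B| .
\end{equation}
The lemma follows from \eqref{eq:claim} by Chebyshev's inequality and integration in $y$, if we choose first $M$ and then $H$ large.

\smallskip
\noindent\textbf{Case (P).} Define the continuous periodic function
$$\varrho(s):=\frac1{|LB|}\sum_{z\in\Z^N}|LB\cap(s+z-Y)|\;|\nabla v(s+z)| .$$
It is the mean, over $x\in LB$, of the periodic extensions of the restrictions of $|\nabla v|$ to $x+Y$. Hence $[\varrho]\lesssim\lambda$ by \eqref{eq:mink}.

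Take $W$ and $\omega$ from Lemma~\ref{lem:coord}, with $1$ in place of its parameter $\eta$. Let
$$S_y:=\{x\mid d_{\varrho+\omega}(x,x+y)\ge Mt\}.$$
This set is periodic. Proposition~\ref{prop:dist}, applied to $c(\varrho+\omega)$, gives $|S_y\cap Y|\lesssim1/M$. Since $B$ meets at most $C|B|$ cells, the first bound in \eqref{eq:claim} follows.

Let $s\in Y\setminus S_y$, and choose a curve $\gamma$ from $s$ to $s+y$ with $\int_\gamma(\varrho+\omega)<Mt$. By the properties of $W$, this curve stays in $s+(M+2)tK_\lambda$. So if $z\in\Z^N$ and $s+z\in B$, then $\gamma+z-Y\subset LB$. Therefore
$$\sum_{z:\,s+z\in B}|v(s+z+y)-v(s+z)|\le\int_\gamma\ \sum_{z:\,s+z\in B}|\nabla v(\cdot+z)|\le|LB|\int_\gamma\varrho\le L^N|B|Mt .$$
Integration over $s\in Y\setminus S_y$ gives the second bound in \eqref{eq:claim}.

\smallskip
\noindent\textbf{Case (E).} For all $\xi\in\R^N$,
$$|\xi\cdot y|\lesssim\|y\|_\lambda\big(1+(E(\xi)/\lambda)^{1/p_-}\big).$$
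For $|\xi|\le1$ this follows from Proposition~\ref{prop:band} and \eqref{eq:scal}. For $|\xi|>1$ it follows from \eqref{eq:norms}. By Jensen's inequality,
$$\int_{3B}E(\nabla v)^{1/p_-}\dx\le\int_{LB}e^{1/p_-}\dx\le L^N|B|\lambda^{1/p_-}.$$
Integration along segments now gives \eqref{eq:claim} with $S_y=\emptyset$.
\end{proof}

\section{A geometric formula for the capacity}\label{sec:cap}

From now on $0\le\mu\le1$. For an integer $j\ge0$ we write $\|\cdot\|_{(j)}$ and $K_{(j)}$ for the norm and the ball corresponding to $\lambda=2^{-j}$. Put $\J_\mu:=\{j\ge0\mid2^{-j}\ge\mu\}$.

\begin{definition}
Let $(O_j)_{j\in\J_\mu}$ be open sets of finite measure, and let $d_j(x)$ be the distance from $x$ to $\R^N\setminus O_j$ in the norm $\|\cdot\|_{(j)}$. The family is \emph{admissible} for a cubical set $F$ if $\sum_jd_j\ge1$ on $F$. We put
$$G_\mu(F):=\inf\Big\{\sum_{j\in\J_\mu}2^{-j}|O_j|\ \Big|\ (O_j)\text{ is admissible for }F\Big\}.$$
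\end{definition}

For $v\in X$ we also put
$$\cD_\mu(v):=\int_{\R^N}\Phi(x,|\nabla v|)\dx+\mu|\{v\ne0\}| .$$

\subsection{Construction of test functions}

\begin{proposition}\label{prop:up}
Let $F$ be cubical. Then $\ecap_\mu(F)\lesssim G_\mu(F)$, and
$$\inf\{\cD_\mu(v)\mid v\in\mathrm{Lip}_c(\R^N),\ 0\le v\le1,\ v=1\text{ on }F\}\lesssim G_\mu(F).$$
\end{proposition}

\begin{proof}
Let $(O_j)$ be admissible. By compactness, a finite partial sum of $\sum_jd_j$ exceeds $3/4$ on $F$. We keep only these indices. Put $\tau_j=\eta2^{-\eps j}$, where $\eta$ is fixed by $3\sum_{j\ge0}\tau_j=1/4$. Take $W_j,\omega_j$ from Lemma~\ref{lem:coord} with $\lambda=2^{-j}$, and define
$$v_j:=(d_j\circ W_j-2\tau_j)^+,\qquad v:=\min\Big\{1,\,2\sum_jv_j\Big\}.$$
Since $v_j\ge d_j-3\tau_j$, we have $v=1$ on $F$.

If $v_j(x)>0$, then $x+\tau_jK_{(j)}\subset O_j$. By \eqref{eq:norms}, $\tau_jK_{(j)}$ contains a Euclidean ball about the origin whose radius is independent of $j$. So $\{v_j>0\}$ meets at most $C|O_j|$ cells.

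Consider a cell on which $v\not\equiv0$, and let $i$ be the least index for which $v_i\not\equiv0$ there. On this cell $|\nabla v|\le2\sum_{j\ge i}\omega_j$. Convexity, with weights proportional to $(j-i+1)^{-2}$, and \eqref{eq:scal} give
$$\Big[\sum_{j\ge i}\omega_j\Big]\lesssim\sum_{j\ge i}(j-i+1)^{2p_+}2^{-j}\lesssim2^{-i}.$$
Also $\mu\le2^{-i}$. Summing over the cells, we obtain $\cD_\mu(v)\lesssim\sum_i2^{-i}|O_i|$.

For $\ecap_\mu$, repeat the construction with $W_j(x)=x$. Then $\Psi(\nabla v_j)\le2^{-j}$ a.e. and $|\nabla v|\lesssim1$. Hence $E(\nabla v)\lesssim\Psi(\nabla v)\lesssim2^{-i}$ on the cell considered above.
\end{proof}

\subsection{The lower bound}
The next proof is a maximal function argument in the spirit of Hedberg \cite{He}. It uses a different maximal function at each energy level.

\begin{proposition}\label{prop:low}
Let $v$ and $e$ be as in \eqref{eq:cases}. Let $F$ be a cubical set such that $v\ge1$ on at least half of each cell of $F$. Then
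$$G_\mu(F)\lesssim\int_{\R^N}e\dx+\mu|\{v\ne0\}| .$$
\end{proposition}

\begin{proof}
Multiplying $v$ by a constant $M$, to be fixed at the end, we may assume that $v\ge M$ on at least half of each cell of $F$. No other constant in the proof depends on $M$.

Fix $R\ge1$ such that $Y-Y\subset RK_{(0)}$, and put $t_j=R2^{-\eps j}$. For each $j\in\J_\mu$ define
$$B_i^j:=t_iK_{(i)}\quad(0\le i\le j),\qquad B_i^j:=2^{i-j}t_jK_{(j)}\quad(i\ge j).$$
By \eqref{eq:norms}, $B_i^j\subset B_{i+1}^j\subset2B_i^j$. The set $B_0:=B_0^j$ does not depend on $j$. Take $L,H$ from Lemma~\ref{lem:osc}, with $\sqrt\eta=\min\{2^{-N-1},1/(2|B_0|)\}$. Put
$$h(x):=\big(e(x)+M_1\mu|\{v\ne0\}\cap(x+Y)|\big)^{1/p_-},\qquad M_1:=2(4L^N)^{p_-}.$$

\smallskip
\noindent\textbf{Step 1:} \emph{The sets $O_j$.}
Let $U_j$ be the open set of points $x$ such that, for some $i\ge0$, the mean of $h$ over $x+LB_i^j$ exceeds $2^{-j/p_-}$. For fixed $j$ the sets $LB_i^j$ are nested, convex and symmetric. So Vitali's covering argument applies with constant $3^N$, and it gives
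\begin{equation}\label{eq:weak}
|U_j|\lesssim2^{j/p_-}\int_{\{h>c2^{-j/p_-}\}}h\dx .
\end{equation}
The bound for $j=0$ holds also for $U_0+K_{(0)}$. Indeed, at each point $x$ of this set, the mean of $h$ over some $x+2LB_i^0$ exceeds $2^{-N}$.

Put $O_j:=(U_0+K_{(0)})\cup U_1\cup\dots\cup U_j$. Since $p_->1$, summation of \eqref{eq:weak} gives
$$\sum_j2^{-j}|O_j|\lesssim\int_{\R^N}h^{p_-}\dx=\int_{\R^N}e\dx+M_1\mu|\{v\ne0\}| .$$
It remains to show that $(O_j)$ is admissible for $F$.

\smallskip
\noindent\textbf{Step 2:} \emph{Medians.}
Let $m(B)$ denote a median of $v$ on $B$, and put $f(x):=m(x+B_0)$. Let $x\notin U_j$. We apply Lemma~\ref{lem:osc} to $x+B_i^j$, with $(\lambda,\kappa)=(2^{-i},2^{i-j})$ for $i\le j$, and with $(\lambda,\kappa)=(2^{-j},1)$ for $i\ge j$. It shows that any two subsets of $x+B_i^j$ of relative measure at least $\sqrt\eta$ contain points at which the values of $v$ differ by at most
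$$r_i:=\begin{cases}H2^{-(j-i)(1/p_+-\eps)}t_j,&i\le j,\\ H2^{i-j}t_j,&i\ge j.\end{cases}$$
In particular, $|m(B)-m(x+B_i^j)|\le r_i$ whenever $B\subset x+B_i^j$ and $|B|\ge2^{-N}|B_i^j|$. Summing over $i$, and using $\eps<1/p_+$, we get
\begin{equation}\label{eq:med}
|f(x)-m(x+B_i^j)|\lesssim2^{i-j}t_j\qquad(x\notin U_j,\ i\ge j).
\end{equation}
Given $x,x'\notin U_j$, take the least $i\ge j$ such that $x'-x\in B_i^j$. Then $x'+B_i^j\subset x+B_{i+1}^j$, and \eqref{eq:med} yields
\begin{equation}\label{eq:lip}
|f(x)-f(x')|\lesssim t_j+\|x-x'\|_{(j)}\qquad(x,x'\notin U_j).
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{There is $J\in\J_\mu$ such that $|f|\lesssim1$ outside $U_J$.}
By \eqref{eq:med}, it is enough to show that $v$ vanishes on more than half of $B=x+B_J^J$ for all $x\notin U_J$. If $\mu=0$, this holds for large $J$, since $|B_J^J|\to\infty$. If $\mu>0$, let $J=\max\J_\mu$, so that $2^{-J}<2\mu$. Since $B-Y\subset LB$,
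$$|\{v\ne0\}\cap B|\le(M_1\mu)^{-1/p_-}\int_{LB}h\dx\le(2/M_1)^{1/p_-}L^N|B|=|B|/4 .$$

\smallskip
\noindent\textbf{Step 4:} \emph{Admissibility.}
Let $x\in F$. If $x\in U_0$, then $d_0(x)\ge1$. Suppose that $x\notin U_0$. The set $x+B_0$ contains a cell of $F$, so Step~2 with $i=j=0$ gives $f(x)\ge M-HR$.

For $j\le J$ choose $x_j\notin O_j$ with $\|x-x_j\|_{(j)}=d_j(x)$. Then $x,x_0\notin U_0$. For $j<J$ we have $x_j,x_{j+1}\notin U_j$ and $\|x_j-x_{j+1}\|_{(j)}\le d_j(x)+2d_{j+1}(x)$. By \eqref{eq:lip} and Step~3,
$$M\le HR+f(x_J)+C\sum_{j\le J}\big(t_j+d_j(x)\big)\le C_1+C_1\sum_{j\le J}d_j(x).$$
The choice $M=2C_1$ completes the proof.
\end{proof}

We record two consequences. If $f$ is a test function for $\ecap_\mu(F)$, apply Proposition~\ref{prop:low} to $(2f-1)^+$. Together with Proposition~\ref{prop:up}, this gives
\begin{equation}\label{eq:geom}
\ecap_\mu(F)\asymp G_\mu(F)\qquad\text{for all cubical sets }F.
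\end{equation}
Next, let $0\le v\in X$. The function $2(v-1/4)^+$ has compact support in $\{v>0\}$. Applying Proposition~\ref{prop:low} to its mollifications, we obtain
\begin{equation}\label{eq:half}
\ecap_\mu(F)\lesssim\cD_\mu(v)\qquad\text{if $v\ge1$ on at least half of each cell of $F$.}
\end{equation}

\section{Characterization of Hardy-weights and of criticality}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We first relate $Q_\mu$ to $\cD_\mu$. If $v\in X$ and $0\le v\le1$, then Lemma~\ref{lem:simp} and \eqref{eq:scal} give
\begin{equation}\label{eq:QD}
Q_\mu(\bu v^{p_+/p})\lesssim\cD_\mu(v).
\end{equation}
Conversely, for $\phi\in X$ put $w=|\phi|/\bu$ and $v_i=\min\{1,(2^{1-i}w-1)^+\}$, $i\in\Z$. Then $v_i=1$ on $\{w\ge2^i\}$ and $v_i=0$ on $\{w\le2^{i-1}\}$. Between these levels, $|\nabla v_i|\le2|\nabla w|/w$. By Lemma~\ref{lem:simp},
\begin{equation}\label{eq:DQ}
\sum_{i\in\Z}2^{ip}\cD_\mu(v_i)\lesssim Q_\mu(\phi).
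\end{equation}
Now \eqref{eq:QD}, Proposition~\ref{prop:up} and \eqref{eq:geom} give $\Capu(F)\lesssim\ecap_0(F)$. The reverse bound follows from \eqref{eq:DQ} and from \eqref{eq:half} applied to $v_0$.

Denote the right-hand side of \eqref{eq:char} by $S$.

\smallskip
\noindent\textbf{Necessity.} Suppose that $\cB_g(\mu)<\infty$. By \eqref{eq:MA}, $Q_\mu(\phi)\lesssim\|\phi\|^p_{W^{1,p}(\R^N)}$, so $\|g\|_\loc\lesssim\cB_g(\mu)$. Next, insert $\phi=\bu v^{p_+/p}$ in \eqref{eq:hardy}, with $v$ as in Proposition~\ref{prop:up}. This gives $\int_F|g|\dx\lesssim\cB_g(\mu)\ecap_\mu(F)$ for every cubical $F$. Hence $S\lesssim\cB_g(\mu)$.

\smallskip
\noindent\textbf{Sufficiency.} Suppose that $S<\infty$. We claim that
\begin{equation}\label{eq:weaktype}
\int_{\{v=1\}}|g|\dx\lesssim S\,\cD_\mu(v)\qquad(v\in X,\ 0\le v\le1).
\end{equation}
Let $F$ be the union of those cells on at least half of which $v\ge1/2$. If $F$ is nonempty, then \eqref{eq:half}, applied to $2v$, gives
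$$\int_F|g|\dx\le S\ecap_\mu(F)\lesssim S\,\cD_\mu(v).$$
Let $P$ be any other cell. The function $\psi=((2v-1)^+)^{p_+/p}$ vanishes on at least half of $P$, and it equals $1$ where $v=1$. Extending $\psi$ from $P$ to $\R^N$ and using Lemma~\ref{lem:cell}(iv), we get
$$\int_{P\cap\{v=1\}}|g|\dx\lesssim\|g\|_\loc\|\psi\|^p_{W^{1,p}(P)}\lesssim S\int_P\Phi(x,|\nabla v|)\dx .$$
Summation over $P$ proves \eqref{eq:weaktype}. Finally, by \eqref{eq:weaktype} and \eqref{eq:DQ},
$$\int_{\R^N}|g||\phi|^p\dx\lesssim\sum_{i\in\Z}2^{ip}\int_{\{v_i=1\}}|g|\dx\lesssim S\,Q_\mu(\phi).$$
Thus $\cB_g(\mu)\lesssim S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Put $a_j=(2^j\cN(2^{-j}))^{1/(N-1)}$ and $\Sigma=\sum_{j\in\J_\mu}a_j$. By \eqref{eq:vol}, we have $\Sigma\asymp I(\mu)$ and $2^{-j}|K_{(j)}|\asymp a_j^{1-N}$. We claim that
\begin{equation}\label{eq:capY}
G_\mu(Y)\asymp\Sigma^{1-N},
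\end{equation}
where the right-hand side is $0$ if $\Sigma=\infty$.

If $(O_j)$ is admissible for $Y$, then $|O_j|\ge d_j(0)^N|K_{(j)}|$ and $\sum_jd_j(0)\ge1$. By H\"older's inequality,
$$\sum_j2^{-j}|O_j|\gtrsim\sum_jd_j(0)^Na_j^{1-N}\ge\Sigma^{1-N}.$$

For the upper bound, use \eqref{eq:norms} to fix $j_0$ such that $\sum_{j\ge j_0}\max_{x\in Y}\|x\|_{(j)}\le1$. Take any nonempty finite set of indices $j\ge j_0$ in $\J_\mu$, and let $\Sigma'$ be the sum of the $a_j$ over this set. Put $O_j=(2a_j/\Sigma')K_{(j)}$ for these indices, and $O_j=\emptyset$ for the others. This family is admissible for $Y$, so $G_\mu(Y)\lesssim(\Sigma')^{1-N}$. The single set $O_0=Y+K_{(0)}$ gives $G_\mu(Y)\lesssim1$. Since $\sum_{j<j_0}a_j\lesssim1$, these two bounds prove \eqref{eq:capY}.

By \eqref{eq:geom}, every cell has effective capacity comparable to $I(\mu)^{1-N}$. Every cubical set has at least the capacity of a cell. So Theorem~\ref{thm:char} gives the stated estimate of $\cB_g(\mu)$. In particular, $\one_Y$ is a Hardy-weight of $Q_0$ if $I(0)<\infty$. If $I(0)=\infty$, then \eqref{eq:char} shows that every Hardy-weight of $Q_0$ vanishes on each cell.
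\end{proof}

\begin{remark}\label{rem:range}
By \eqref{eq:Psi}, $t^{N/p_-}\lesssim\cN(t)\lesssim t^{N/p_+}$. Hence $Q_0$ is always critical if $N\le\min\{2,p\}$, and always subcritical if $N>\max\{2,p\}$.
\end{remark}

\section{The linear regime and examples}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Assume (b). By Lemma~\ref{lem:BV} in the appendix, $|\{b<t\}\cap Y|\lesssim t^{p-1}$. Since $|p-2|<p-1$ for $p>3/2$, condition (a) follows. Note also that $\int_Y(V-\Lambda_0)\bu^{p-1}\dx=0$. So if $V$ takes exactly two values, then $\Lambda_0$ lies strictly between them.

Assume (a). By \eqref{eq:Psi}, only one of the two bounds in $\Psi(\xi)\asymp|\xi|^2$, $|\xi|\le1$, needs proof. If $p<2$, the choice $\chi=0$ gives $\Psi(\xi)\le|\xi|^2\int_Yb^{p-2}\dx$. If $p>2$, then for every periodic $\chi$,
$$|\xi|^2\le\Big(\int_Y|\xi+\nabla\chi|\dx\Big)^2\le[\xi+\nabla\chi]\int_Yb^{2-p}\dx .$$
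Thus $E(k)\asymp|k|^2$ and $\cN(t)\asymp t^{N/2}$. By Theorem~\ref{thm:crit}, $Q_0$ is critical if and only if $N=2$.

The effective capacities of $Q_\mu$ and of $-\Delta+\mu$ are now comparable. Apply Theorem~\ref{thm:char} to the first with the weight $g$, and to the second with the weight $\tilde g$. The two suprema in \eqref{eq:char} are comparable. The local term for $\tilde g$ is at most $\|\tilde g\|_\infty\lesssim\|g\|_\loc$. This proves \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(i) By uniqueness, $\bu$ depends only on $x_1$. The function $q=|\bu'|^{p-2}\bu'$ is of class $C^1$, and $q'=(V-\Lambda_0)\bu^{p-1}$. So $q'$ has exactly two zeros per period, at the maximum and at the minimum of $q$. Since $\bu'$ has mean zero, $q$ takes both signs. Hence $q$ has exactly two zeros per period, and they are simple. Therefore
$$b\asymp\dist(x_1,\{q=0\})^{1/(p-1)}.$$
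If $p>3/2$, condition (a) of Theorem~\ref{thm:lin} holds. If $p\le3/2$ and $N\ge3$, then $Q_0$ is subcritical by Remark~\ref{rem:range}.

Let $p\le3/2$ and $N=2$. We claim that, for $|\xi|\le1$,
$$\Psi(\xi)\asymp\xi_1^2+\varphi(|\xi_2|),\qquad\text{where }\ \varphi(t):=\int_0^1\Phi(x_1,t)\dd x_1 .$$
The lower bound follows from \eqref{eq:Psi} and from Jensen's inequality in the variable $x_2$. For the upper bound, choose $\chi(x_1)$ so that $\xi_1+\chi'$ is bounded by $C|\xi_1|$ and is supported where $b\ge c$.

Splitting the integral $\int_0^1t^2(s^{1/(p-1)}+t)^{p-2}\dd s$ at $s=t^{p-1}$, we find
$$\varphi(t)\asymp t^{2p-1}\quad(p<3/2),\qquad\varphi(t)\asymp t^2\log(2/t)\quad(p=3/2).$$
In the first case $\cN(t)\asymp t^{1/2+1/(2p-1)}$. The exponent exceeds $1$, so $I(0)<\infty$. In the second case $\cN(t)\asymp t(\log(2/t))^{-1/2}$, so $I(0)=\infty$.

\smallskip
(ii) Choose $\alpha>1/(p-2)$ such that $s=(\alpha p+1)/(\alpha+1)$. Put
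$$\psi(x):=\Big(\sum_{i=1}^N\sin^{-2}\pi x_i\Big)^{-1/2},\qquad\bu:=1+\psi^{\alpha+1},\qquad V:=\bu^{1-p}\Delta_p\bu,$$
with $\psi=0$ on the faces of the cells. We have $\psi\asymp\min_i\dist(x_i,\Z)$. Inside the cells, $|\nabla\psi|\lesssim1$ and $|D^2\psi|\lesssim1/\psi$. So the field $|\nabla\bu|^{p-2}\nabla\bu$ is of class $C^1$, with derivatives bounded by $C\psi^{\alpha(p-1)-1}$. Thus $V$ is continuous, and $\Lambda_0=0$.

Fix $i$ and $0<|\xi_i|\le1$, and put $r=|\xi_i|^{1/(\alpha+1)}$. Choose $\chi(x_i)$ so that $\xi_i+\chi'$ equals $\xi_i/r$ on $(0,r)$ and vanishes on $(r,1)$. Since $b\lesssim r^\alpha$ for $0<x_i<r$, this gives $\Psi(\xi_ie_i)\lesssim r^{1+\alpha p}=|\xi_i|^s$. By convexity and \eqref{eq:scal}, $\Psi(\xi)\lesssim|\xi|^s$ for $|\xi|\le1$.

For the lower bound, consider the unit segments in $Y$ parallel to $e_i$ whose other coordinates lie in $[1/8,1/4]$. On them $b\asymp\dist(x_i,\Z)^\alpha$. Let $\chi$ be smooth and periodic, and let $T$ be the integral of $\Phi(x,|\xi+\nabla\chi|)$ over such a segment. Use $\Phi\ge t^p$ where $\dist(x_i,\Z)<r$, and $\Phi\ge b^{p-2}t^2$ elsewhere. H\"older's inequality gives
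$$r^{\alpha+1}=|\xi_i|\le\int_0^1|\xi_i+\partial_i\chi|\dd x_i\lesssim r^{1-1/p}T^{1/p}+r^{(1-\alpha(p-2))/2}T^{1/2}.$$
Hence $T\gtrsim r^{1+\alpha p}$, and so $\Psi(\xi)\gtrsim|\xi_i|^s$.

We conclude that $E(k)\asymp|k|^s$ for $|k|\le1$, and $\cN(t)\asymp t^{N/s}$. Theorem~\ref{thm:crit} completes the proof.
\end{proof}

\appendix
\section{An auxiliary lemma}

The following lemma is a variant, for $BV$ data, of an estimate of Damascelli and Sciunzi \cite{DS}. It is proved by their method.

\begin{lemma}\label{lem:BV}
Let $A$ be the identity and $V\in L^\infty\cap BV_\loc$. Then
$$\int_{Y\cap\{|\nabla\bu|<t\}}(V-\Lambda_0)^2\dx\lesssim t^{p-1}\qquad\forall t>0 .$$
\end{lemma}

\begin{proof}
We work on the torus. The function $f=(V-\Lambda_0)\bu^{p-1}$ has mean zero. It belongs to $BV$, as a product of bounded $BV$ functions. Let $f_\delta$ be its mollifications, so that $\|\nabla f_\delta\|_{L^1}\le C$. Let $u_\delta$ be the mean zero periodic solution of
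$$\diver(w^{p-2}\nabla u_\delta)=f_\delta,\qquad w:=(\delta+|\nabla u_\delta|^2)^{1/2}.$$
This is the standard regularization of the equation $\Delta_p\bu=f$. The functions $u_\delta$ are smooth, and $\nabla u_\delta\to\nabla\bu$ in $L^p$ as $\delta\to0$.

Differentiate the equation with respect to $x_i$, and test it with $\max\{-t,\min\{t,\partial_iu_\delta\}\}$. Summing over $i$, we obtain
$$\int_{\{w<t\}}w^{p-2}|D^2u_\delta|^2\dx\le Ct .$$
Since $|f_\delta|\lesssim w^{p-2}|D^2u_\delta|$, it follows that $\int_{\{t/2\le w<t\}}f_\delta^2\dx\lesssim t^{p-1}$. As $w>0$, summation over the levels $2^{-n}t$ gives $\int_{\{w<t\}}f_\delta^2\dx\lesssim t^{p-1}$. The lemma follows from Fatou's lemma along a sequence $\delta\to0$.
\end{proof}

\end{document}
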